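\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\title{A dichotomy for discriminator varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The members of a discriminator variety are algebras of sections of \'{e}tale spaces with clopen equalizers over Boolean spaces. We determine when these algebras interpret all finite graphs: either the stalks already do so, or some formula leaves unboundedly many traces on a stalk from its extensions. In the locally finite case this gives a dichotomy. If the traces are unbounded, the variety interprets all graphs. If they are bounded, no member interprets even an infinite linear order. This characterizes the locally finite discriminator varieties that are structured in the sense of McKenzie and Valeriote. We also solve their decidability problem for all locally finite discriminator varieties whose simple members do not have the independence property.
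\end{abstract}

\maketitle

\section{Introduction}

We determine which locally finite discriminator varieties are structured. All varieties below have finite type. Following \cite{MV}, call a class {\em structured} if the class of all graphs is not interpretable in it, and {\em $\omega$-structured} if the class of finite graphs is not. A class that is not $\omega$-structured has a hereditarily undecidable first-order theory.

Let $\V$ be a discriminator variety and $\K$ the class of its simple and one-element members. If $B\leq C$ are in $\K$ and $\varphi(\bar u)$ is a first-order formula, then the set of tuples $\bar b$ from $B$ with $C\models\varphi(\bar b)$ is a {\em $\varphi$-trace} on $B$. We say that $\V$, or $\K$, has {\em bounded traces} if for each $\varphi$ there is an integer $N$ such that no $B\in\K$ carries more than $N$ different $\varphi$-traces. The same definition applies to any universal class. Our results are the following.

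\begin{theorem}\label{th:general}
A discriminator variety is $\omega$-structured if and only if it has bounded traces and the class of its simple members is $\omega$-structured.
\end{theorem}

\begin{theorem}\label{th:main}
For a locally finite discriminator variety $\V$ the following are equivalent:
\begin{enumerate}
\item\label{m1} $\V$ has bounded traces;
\item\label{m2} $\V$ is structured;
\item\label{m3} $\V$ is $\omega$-structured;
\item\label{m4} no member of $\V$ interprets an infinite linear order.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:count}
A locally finite discriminator variety is structured if and only if each of its simple members $B$ has at most $2^{\aleph_0}$ simple extensions in the variety, up to elementary equivalence over $B$.
\end{corollary}

\begin{theorem}\label{th:dec}
Let $\V$ be a locally finite discriminator variety. Suppose that no simple member of $\V$ has the independence property, or just that none generated by an indiscernible sequence indexed by $\Q$ has it. Then $\V$ has a decidable first-order theory if and only if it has bounded traces and a decidable equational theory. The last condition is automatic if $\V$ is finitely based.
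\end{theorem}

For an algebra $A$ without nullary operations, let $A^0$ be the primitive left-handed skew Boolean $\cap$-algebra with non-zero class $A$, equipped also with the operations of $A$, for which $0$ is made absorbing.

\begin{corollary}\label{cor:skew}
Let $\U$ be a locally finite universal class of algebras without nullary operations. The variety generated by the algebras $A^0$, $A\in\U$, is structured if and only if $\U$ has bounded traces. If $\U$ is finitely axiomatizable and none of its members has the independence property, this is also equivalent to decidability of the variety.
\end{corollary}

Kudryavtseva \cite{K} showed that left-handed skew Boolean $\cap$-algebras are the algebras of compact clopen sections of \'{e}tale spaces with compact clopen equalizers, and related this duality to Boolean products and quasi-primal algebras. The common setting of these notions is that of discriminator varieties \cite{BL}. Once the stalks carry operations, one wants to know which stalks still allow a structure theory for the algebras of sections.

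This question is one of the two left open by the classification of decidable locally finite varieties. Building on \cite{BM}, McKenzie and Valeriote \cite{MV} reduced that classification to modules over finite rings and to the problem of {\em which locally finite discriminator varieties are decidable} (see \cite[Problem 2]{W2}). Finitely generated discriminator varieties are decidable \cite{BW}. The problem has been solved when the stalks, without their discriminator, form a unary variety \cite{BMV}, an arbitrary variety \cite{VW}, a universal class of unary algebras \cite{W1} or a universal class of lattices \cite{W2}. The positive results in those papers rest on homogeneity of the finite stalks.

Theorems \ref{th:general} and \ref{th:main} make no assumption on the kind of stalks, and Theorem \ref{th:main} settles the structural form of the problem completely. Theorem \ref{th:dec} does not settle the algorithmic form completely: we leave open whether its hypothesis on the independence property can be dropped.

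We use several earlier ideas. Graphs are encoded by letting the stalk jump at limit points, as in \cite{BM,BMV,W1}. Products are analysed by the method of Feferman and Vaught \cite{FV}. Stalks of bounded size are handled by Rabin's theorem \cite{R}, as in \cite{BW}. Theorem \ref{th:dec} depends on Simon's theorem on linear orders \cite{S}. The main new steps are Lemmas \ref{lem:stalk}, \ref{lem:local} and \ref{lem:noorder}.

Sections \ref{s:bp} and \ref{s:logic} recall what we need about Boolean products and first-order logic. Section \ref{s:graphs} derives an interpretation of graphs from unbounded traces. Section \ref{s:stalks} shows that, when traces are bounded, an algebra of sections induces no new structure on a stalk. In Section \ref{s:orders} we prove that an infinite linear order interpreted in a Boolean product is concentrated at a point. The three theorems are proved in Sections \ref{s:proof1}, \ref{s:proof2} and \ref{s:proof3}.

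\section{Boolean products and discriminator varieties}\label{s:bp}

Let $X$ be a Boolean space. A subdirect product $A\leq\prod_{x\in X}A_x$ is a {\em Boolean product} if two conditions hold. First, the equalizer $\{x: s(x)=t(x)\}$ is clopen for all $s,t\in A$. Second, if $s,t\in A$ and $U$ is clopen, then the function equal to $s$ on $U$ and to $t$ elsewhere is in $A$; we call this {\em patching}. Equivalently, $A$ is the algebra of global sections of an \'{e}tale space with clopen equalizers whose stalks are the $A_x$.

For clopen $U$, let $A_U$ be the algebra of restrictions to $U$. A finite clopen partition of $X$ decomposes $A$ as the direct product of the corresponding restrictions. We shall often use that {\em if an existential formula holds of $\bar s(x)$ in $A_x$, then it holds of $\bar s(y)$ in $A_y$ for all $y$ near $x$}. If $A$ is countable we may assume $X$ second countable, by identifying points that lie in the same equalizers.

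The {\em discriminator} on a set is the operation with $d(a,b,c)=a$ for $a\neq b$ and $d(a,a,c)=c$. A {\em discriminator variety} is a variety generated by algebras on which a fixed term $d$ is the discriminator. From now on $\V$ is such a variety. Its class $\K$ consists of the members on which $d$ is the discriminator, so it is a universal class. If $\V$ is generated by a universal subclass of $\K$, then that subclass contains all simple members.

\begin{theorem}[Bulman-Fleming, Keimel and Werner; see {\cite[IV.9.4]{BS}}]\label{th:rep}
Every member of $\V$ is isomorphic to a Boolean product of members of $\K$.
\end{theorem}

An {\em extension} of a member of $\K$ will always mean an extension in $\K$.

\section{Preliminaries on first-order logic}\label{s:logic}

Our reference is \cite{H}. Interpretations may use tuples, quotients and parameters. A class $\mathcal G$ is {\em interpretable} in a class $\mathcal C$ if one fixed list of formulas interprets each member of $\mathcal G$ in some member of $\mathcal C$. Graphs are nonempty, undirected and without loops. Any class of finite structures of a finite relational type is interpretable in finite graphs \cite[Section 5.5]{H}.

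An interpreted linear order is given by a definable total preorder on a set of tuples; its elements are the {\em classes} of the preorder. If one formula defines total preorders with arbitrarily many classes in members of an elementary class, then by compactness some member interprets an infinite linear order.

We take formulas to be unnested, and {\em rank} means quantifier rank. The {\em $q$-type} of a tuple is the set of formulas of rank at most $q$ that it satisfies, and $\equiv_q$ denotes equality of $q$-types. The following facts are standard \cite{FV}, \cite[Section 3.3]{H}.
\begin{enumerate}[(F1)]
\item There are finitely many $q$-types of tuples of a given length.
\item $(A,\bar a)\equiv_{q+1}(B,\bar b)$ if and only if each $a\in A$ can be matched by some $b\in B$, and each $b\in B$ by some $a\in A$, so that $(A,\bar aa)\equiv_q(B,\bar bb)$.
\item The $q$-type of a tuple in a finite direct product is determined by the $q$-types of its components.
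\end{enumerate}

A structure has the {\em independence property} if for some formula $\varphi(\bar u,\bar v)$ there are arbitrarily large finite sets of tuples, every subset of which is cut out by some $\varphi(\bar u,\bar b)$. We quote two theorems. The first is stated in a weaker form than in its source.

\begin{theorem}[Simon \cite{S}]\label{th:simon}
Let $M$ be a sufficiently saturated unstable structure without the independence property. Then, over a small set of parameters, there are a type-definable set $P$ of finite tuples and a directed family of definable relations whose union is a total preorder on $P$ with infinitely many classes.
\end{theorem}

\begin{theorem}[Rabin \cite{R}]\label{th:rabin}
The theory of countable Boolean algebras with quantification over elements and over ideals is decidable.
\end{theorem}

\section{From unbounded traces to graphs}\label{s:graphs}

In this section $\V$ does not have bounded traces. The first lemma uses a minimality argument like that of \cite{Bo}.

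\begin{lemma}\label{lem:config}
There is a formula $\psi$ with the following property. For every set $I$ there are a nontrivial $B\in\K$, extensions $C_i$ of $B$ and tuples $\bar b_i$ from $B$, $i\in I$, such that $C_j\models\psi(\bar b_i)$ if and only if $i=j$.
\end{lemma}

\begin{proof}
Let $\varphi$ have unboundedly many traces, and let $\psi(\bar u,\bar v)$ say that exactly one of $\varphi(\bar u)$, $\varphi(\bar v)$ holds. Take $N$ different $\varphi$-traces on some $B$. Among them choose a minimal family $T_1,\dots,T_n$ that generates the same Boolean algebra of sets. Then $N\leq 2^{2^n}$, so $n$ can be made arbitrarily large. By minimality, for each $i$ there are two tuples separated by $T_i$ and by no other $T_j$. Let $\bar b_i$ be their concatenation, and let $C_i$ be an extension with trace $T_i$. This proves the lemma for finite $I$.

For infinite $I$, choose such data for each finite $J\subseteq I$, letting $C_i=B$ and $\bar b_i$ be arbitrary when $i\notin J$. Now take ultraproducts over an ultrafilter containing all the sets $\{J:i\in J\}$.
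\end{proof}

\begin{lemma}\label{lem:graphs}
The class of all graphs is interpretable in $\V$ without parameters.
\end{lemma}

\begin{proof}
Let a graph on a set $I$ be given, and take $B$, $C_i$, $\bar b_i$ from Lemma \ref{lem:config}. We use three kinds of spaces, called {\em blocks}:
\begin{itemize}
\item for each vertex $i$, a single point labelled $i$;
\item for each edge $\{i,j\}$, a convergent sequence with its limit, the isolated points being labelled alternately $i$ and $j$;
\item a Cantor set.
\end{itemize}
Form the disjoint union of infinitely many copies of each block, and let $X$ be its one-point compactification, with added point $\infty$. A clopen set contains almost all blocks if it contains $\infty$, and meets only finitely many otherwise.

Put $A_x=C_i$ if $x$ is labelled $i$, and $A_x=B$ if $x$ is not isolated. Let $A$ consist of those $s\in\prod A_x$ that are constant on a neighborhood of each non-isolated point. Then $A\in\V$, and $A$ is a Boolean product. As $B$ is nontrivial, the sets $[s\neq t]=\{x:s(x)\neq t(x)\}$ are exactly the clopen sets. Moreover,
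$$[s\neq t]\subseteq[s'\neq t'] \iff d(s',t',s)=d(s',t',t).$$
So in $A$ we can quantify over clopen sets and over isolated points, which are the atoms among them. For isolated $x$ the relation $s(x)=t(x)$ is definable, and hence so is the relation $A_x\models\psi(\bar s(x))$. Let $P(\bar s)$ be the set of isolated points where the latter holds.

Call a clopen set {\em large} if it contains $\infty$. This is definable: a clopen set fails to be large exactly when it is the union of an atomic and an atomless clopen set.

Put $S(\bar s)=\{i\in I: C_i\models\psi(\bar s(\infty))\}$. Since $\bar s$ is constant near $\infty$ and every label occurs in every large set,
$$S(\bar s)\subseteq S(\bar t)\iff U\cap P(\bar s)\subseteq P(\bar t)\text{ for some large }U.$$
Similarly, $S(\bar s)=\varnothing$ if and only if some large set misses $P(\bar s)$. The constant tuples $\bar b_i$ give all singletons. Thus $S(\bar s)$ is a singleton exactly when it is minimal among the nonempty sets of this form, and we have interpreted the set $I$.

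Let $S(\bar s)=\{i\}$ and $S(\bar t)=\{j\}$ with $i\neq j$. We claim that $\{i,j\}$ is an edge if and only if every large set contains a non-large clopen $V$ such that $V\cap P(\bar s)$ and $V\cap P(\bar t)$ cannot be separated by a clopen set. If $\{i,j\}$ is an edge, take for $V$ one of its blocks on which $\bar s$ and $\bar t$ equal their values at $\infty$. If it is not, consider a large $U$ on which $\bar s$ and $\bar t$ are constant. A non-large $V\subseteq U$ meets finitely many blocks, and none of them carries both labels. The union of those that carry $i$ separates the two sets.
\end{proof}

\section{The structure induced on a stalk}\label{s:stalks}

In this section $\V$ has bounded traces. A {\em finite equivalence} on $n$-tuples is a formula without parameters that defines in each member of $\K$ an equivalence relation on $n$-tuples, with a finite bound on the number of classes that is independent of the member. We record three observations.
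\begin{itemize}
\item For each formula $\varphi$, the formula $\varphi(\bar u)\leftrightarrow\varphi(\bar v)$ is a finite equivalence.
\item Let $\eps$ be a finite equivalence on $(n+k)$-tuples. Declare $n$-tuples $\bar a$ and $\bar a'$ equivalent if the tuples that extend $\bar a$ meet the same $\eps$-classes as those that extend $\bar a'$. This is a finite equivalence, which we call the {\em projection} of $\eps$.
\item Given a finite equivalence, one fixed formula defines every union of its classes in every nontrivial member of $\K$. The parameters are representatives of the classes, with repetitions, and two elements whose equality or inequality indicates whether the union is empty.
\end{itemize}

\begin{lemma}\label{lem:exist}
Every finite equivalence $\eps$ is implied, in $\K$, by an existential finite equivalence.
\end{lemma}

\begin{proof}
Suppose that $\eps$ has at most $m$ classes and at most $N$ traces, and put $l=m^N$. On any $B\in\K$, the intersection of all $\eps$-traces is an equivalence relation with at most $l$ classes. Let $\Sigma$ be the set of existential formulas that imply $\eps$ in $\K$. By compactness, applied to the diagram of $B$, a pair that satisfies $\eps$ in every extension of $B$ satisfies some member of $\Sigma$ in $B$.

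So among any $l+1$ tuples in a member of $\K$, two are related by a member of $\Sigma$. Since $\Sigma$ is closed under disjunction, compactness gives a single $\eta\in\Sigma$ that always works. We may take $\eta$ reflexive and symmetric. The graph defined by $\eta$ has no $l+1$ pairwise non-adjacent vertices. Hence it has at most $l$ connected components, each of diameter less than $2l$. The formula saying that there is an $\eta$-path of length at most $2l$ is therefore an existential finite equivalence. It implies $\eps$, because $\eps$ is transitive.
\end{proof}

\begin{lemma}\label{lem:eps}
There are existential finite equivalences $\eps_{q,n}$ on $n$-tuples, $q,n\geq0$, such that in every member of $\K$:
\begin{enumerate}[(a)]
\item $\eps_{q,n}$-equivalent tuples satisfy the same unnested atomic formulas;
\item if $\eps_{q+1,n}(\bar a,\bar a')$, then for every $b$ there is $b'$ with $\eps_{q,n+1}(\bar ab,\bar a'b')$.
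\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps_{0,n}$ be the quantifier-free formula expressing (a). Obtain $\eps_{q+1,n}$ by applying Lemma \ref{lem:exist} to the projection of $\eps_{q,n+1}$. Then (b) holds, and (a) follows by induction.
\end{proof}

Let $A$ be a Boolean product of members of $\K$ over $X$. For $Y\subseteq X$, let $\theta_Y(s,t)$ mean that $s$ and $t$ agree on $Y$. By an {\em expansion} of $A$ we mean $A$ together with finitely many predicates of this form.

\begin{lemma}\label{lem:transfer}
If $A_x\models\eps_{q,n}(\bar s(x),\bar t(x))$ for all $x\in X$, then $\bar s$ and $\bar t$ have the same $q$-type in every expansion of $A$.
\end{lemma}

\begin{proof}
For $q=0$ this follows from Lemma \ref{lem:eps}(a). Suppose that $\bar s,\bar t$ are $\eps_{q+1,n}$-equivalent at every point, and let $s\in A$. For each $x$, Lemma \ref{lem:eps}(b) gives $t_x\in A$ such that $\bar ss$ and $\bar tt_x$ are $\eps_{q,n+1}$-equivalent at $x$. This formula is existential, so it holds on a neighborhood of $x$. By compactness and patching, there is one $t\in A$ for which it holds everywhere. The same argument applies with $\bar s$ and $\bar t$ interchanged. Now use induction and (F2).
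\end{proof}

\begin{lemma}\label{lem:stalk}
For every formula $\varphi(\bar u,\bar v)$ in the language of expansions there is a formula $\varphi^*$ in the language of $\V$ with the following property. For every expansion of a Boolean product $A$ of members of $\K$, every $\bar p$ from $A$ and every nontrivial stalk $A_x$, the set
$$T=\{\bar s(x): A\models\varphi(\bar s,\bar p)\}$$
is defined in $A_x$ by $\varphi^*$ with suitable parameters.
\end{lemma}

\begin{proof}
Let $\eps=\eps_{q,n}$, where $q$ is the rank of $\varphi$ and $n$ is the length of $\bar u\bar v$. Suppose that $\varphi(\bar s,\bar p)$ holds and that $\bar s(x)\bar p(x)$ is $\eps$-equivalent to $\bar b\,\bar p(x)$. Choose $\bar t$ with $\bar t(x)=\bar b$. Then $\bar s\bar p$ and $\bar t\bar p$ are $\eps$-equivalent on a clopen neighborhood of $x$. Change $\bar t$ so that it agrees with $\bar s$ outside that neighborhood. The two tuples are now $\eps$-equivalent everywhere, so $\varphi(\bar t,\bar p)$ holds by Lemma \ref{lem:transfer}, and $\bar b\in T$.

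Thus $\bar b\in T$ if and only if $\bar b\,\bar p(x)$ lies in a certain union of $\eps$-classes. Such unions are defined by a fixed formula.
\end{proof}

\section{Linear orders in Boolean products}\label{s:orders}

The next lemma holds for arbitrary Boolean products of finite type. We write $k$-tuples as single letters.

\begin{lemma}\label{lem:local}
Let $A$ be a Boolean product over $X$, and let $\preceq$ be a definable total preorder on a set $\Lambda\subseteq A^k$, with infinitely many classes. Then there are a point $x$, a clopen neighborhood $U$ of $x$ and an integer $m$ with the following properties. For $c\in A^k$ and $b\in A_x^k$, let $F_c(b)$ be the set of classes of those $a\in\Lambda$ that agree with $c$ outside $U$ and satisfy $a(x)=b$. Then
\begin{enumerate}[(a)]
\item $|F_c(b)|\leq m$ for all $c$ and $b$;
\item for every $n$ there is $c$ such that $\bigcup_b F_c(b)$ has at least $n$ elements.
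\end{enumerate}
\end{lemma}

\begin{proof}
Add the parameters of the definition to the language as constants. Let $\lambda$ define $\preceq$, so that $\Lambda=\{a:\lambda(a,a)\}$, and let $q$ be its rank. Write $\sim$ for the associated equivalence. For clopen $U$, let $h(U)\leq\infty$ be the supremum of the sizes of finite sets of pairwise inequivalent members of $\Lambda$ that agree outside $U$. The function $h$ is monotone, and $h(X)=\infty$.

{\em Step 1. If $U_1,U_2$ are disjoint and $h(U_1\cup U_2)=\infty$, then $h(U_1)=\infty$ or $h(U_2)=\infty$.}

Fix $n\geq2$. By (F1) and Ramsey's theorem there are pairwise inequivalent $a_1,\dots,a_n\in\Lambda$, agreeing outside $U_1\cup U_2$, such that the $q$-types of $(a_i,a_j)$ in $A_{U_1}$ and in $A_{U_2}$ depend only on whether $i<j$, $i=j$ or $i>j$. Let $a_{ij}$ agree with $a_i$ on $U_1$ and with $a_j$ elsewhere. By (F3), the truth of $\lambda(a_{ij},a_{i'j'})$ depends only on how $i$ compares with $i'$ and $j$ with $j'$. In particular all $a_{ij}$ lie in $\Lambda$.

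Since $a_{11}\not\sim a_{22}$, we have $a_{11}\not\sim a_{21}$ or $a_{21}\not\sim a_{22}$. In the first case $a_{11},\dots,a_{n1}$ are pairwise inequivalent, so $h(U_1)\geq n$. In the second case $a_{21},\dots,a_{2n}$ are, so $h(U_2)\geq n$. As $n$ is arbitrary, Step 1 follows.

Let $m$ be the number of $q$-types of $2k$-tuples, and put $Q=q+3k$.

{\em Step 2. If $W,W'$ are disjoint clopen sets and $A_W\equiv_Q A_{W'}$, then $h(W)\leq m$.}

Write $A=A_W\times A_{W'}\times C$ and put $A'=A_W\times A_W\times C$. By (F3), $A'\equiv_Q A$, so $\lambda$ defines a total preorder in $A'$ as well. Suppose that $(a_i,b,c)$, $0\leq i\leq m$, are pairwise inequivalent members of $\Lambda$. By (F2) there is $b'$ with $(A_W,b')\equiv_q(A_{W'},b)$. By (F3) the tuples $u_i=(a_i,b',c)$ belong to the preordered set in $A'$ and are pairwise inequivalent.

Let $\tau$ be the automorphism of $A'$ that interchanges the first two factors. An automorphism of order at most two of a linear order is the identity, so $u_i\sim\tau u_i=(b',a_i,c)$. By the choice of $m$, there are $i\neq j$ such that $(a_i,b')$ and $(a_j,b')$ have the same $q$-type in $A_W$. The pairs $(u_i,\tau u_i)$ and $(u_j,\tau u_i)$ then have the same $q$-type in the first factor, and they coincide in the other two. Hence $u_j\sim\tau u_i\sim u_i$, a contradiction.

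{\em Step 3. The choice of $x$ and $U$.}

By Step 1 and compactness, there is a point $x$ such that $h(U)=\infty$ for all its clopen neighborhoods $U$. Thus (b) holds for each of them. Let $T(U)$ be the set of $Q$-types of the algebras $A_W$, where $W$ runs through the clopen subsets of $U\setminus\{x\}$. These finite sets decrease with $U$. Choose $U$ with $T(U)$ minimal.

Let $W\subseteq U\setminus\{x\}$ be clopen. Then $T(U\setminus W)=T(U)$, so $A_W\equiv_Q A_{W'}$ for some $W'$ disjoint from $W$. By Step 2, $h(W)\leq m$. Finitely many tuples that agree outside $U$ and at $x$ also agree near $x$, and hence outside some such $W$. This proves (a).
\end{proof}

\begin{lemma}\label{lem:down}
Suppose that $\V$ has bounded traces. If a member of $\V$ interprets an infinite linear order, then so does a member of $\K$.
\end{lemma}

\begin{proof}
Represent the member as a Boolean product $A$ by Theorem \ref{th:rep}, and apply Lemma \ref{lem:local}. The relation ``the class of $a$ lies in $F_c(s(x))$'' between $a$, $c$ and $s$ is definable in the expansion $(A,\theta_{\{x\}},\theta_{X\setminus U})$.

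Order finite sets of classes linearly by putting $F<F'$ when the least element of their symmetric difference belongs to $F'$. Then $F_c(b)\leq F_c(b')$ is a total preorder on $A_x^k$. By (a) and (b), the number of its classes can be made arbitrarily large by the choice of $c$. In particular $A_x$ is nontrivial. By Lemma \ref{lem:stalk}, these preorders are defined in $A_x$ by one formula with varying parameters. Compactness completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:general}}\label{s:proof1}

If $\V$ is $\omega$-structured, then so is every subclass, and $\V$ has bounded traces by Lemma \ref{lem:graphs}. Conversely, suppose that $\V$ has bounded traces and interprets all finite graphs. We show that a single simple algebra interprets all finite graphs, by fixed formulas.

Consider the finite structures that consist of a linearly ordered set, the set of all binary relations on it, and the membership relation. They are interpretable in finite graphs, and hence in $\V$. Taking an ultraproduct, we obtain $A\in\V$ with a definable total preorder that has infinitely many classes, and a formula $\rho$ that defines, with suitable parameters, each finite binary relation on the classes. Represent $A$ as a Boolean product and take $x,U,m$ from Lemma \ref{lem:local}. As above, $A_x$ is nontrivial.

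Let $G$ be a graph with $n$ vertices. Choose $c$ and a set of $nm$ classes in $\bigcup_bF_c(b)$, and take a minimal cover of this set by sets $F_c(b)$. The cover has at least $n$ members, and each contains a class that lies in no other. So there are tuples $b_1,\dots,b_n$ and classes $\gamma_1,\dots,\gamma_n$ with
$$\gamma_i\in F_c(b_j)\iff i=j.$$
Put a copy of $G$ on $\Gamma=\{\gamma_1,\dots,\gamma_n\}$. The formula $\rho$ defines both its edge relation and the diagonal of $\Gamma$.

Let $D$ be the set of $b\in A_x^k$ for which $F_c(b)\cap\Gamma$ has exactly one element, and call that element $\gamma(b)$. The map $\gamma:D\to\Gamma$ is onto. The set $D$, the kernel of $\gamma$ and the preimage of the edge relation are the images at $x$ of relations definable in $(A,\theta_{\{x\}},\theta_{X\setminus U})$. Only the parameters of these definitions depend on $G$. By Lemma \ref{lem:stalk}, they are defined in $A_x$ by formulas independent of $G$. This proves Theorem \ref{th:general}.

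\section{Proof of Theorem \ref{th:main}}\label{s:proof2}

Local finiteness enters through the following lemma.

\begin{lemma}\label{lem:noorder}
If $\V$ is locally finite and has bounded traces, then no member of $\K$ interprets an infinite linear order.
\end{lemma}

\begin{proof}
Suppose that $M\in\K$ has a total preorder on a set of $k$-tuples, definable over $\bar p$, with infinitely many classes. The strict order $\prec$ will always be that of $M$. Let $C\leq M$ contain $\bar p$. Call a pair $a\prec b$ from $C^k$ a {\em gap of $C$} if there is no $y\in C^k$ with $a\prec y\prec b$.

Let $\beta(u,y,v,\bar p)$ be the formula $u\prec y\prec v$. By Lemma \ref{lem:exist}, there is an existential finite equivalence $\eta$ on tuples $(u,y,v,\bar w)$ that implies agreement on $\beta$. Project out $y$ and apply Lemma \ref{lem:exist} again. We obtain an existential finite equivalence $\eps$ on tuples $(u,v,\bar w)$, with at most $m$ classes, say. Since $\eta$ passes from $C$ up to $M$, for increasing pairs $e,e'$ from $C$ we have:
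\begin{equation}\label{eq:gap}
\text{if $C\models\eps(e\bar p,e'\bar p)$ and $e$ is a gap of $C$, then $e'$ is a gap of $C$.}
\end{equation}

We construct finite subalgebras $C_0\geq C_1\geq\dots\geq C_{m+1}$ of $M$ containing $\bar p$, and pairs $e_1,\dots,e_{m+1}$ in $C_{m+1}$, such that $e_j$ is a gap of $C_j$ but not of $C_{j-1}$. Put $n_{m+1}=2$. Going downwards, choose $n_{j-1}\geq n_j$ larger than the number of $k$-tuples in any member of $\V$ generated by $|\bar p|+k(n_j+2m)$ elements. Let $C_0$ be a finite subalgebra that contains $\bar p$ and meets at least $n_0$ classes.

Suppose that $C_{j-1}$ meets at least $n_{j-1}$ classes and contains $e_1,\dots,e_{j-1}$. Choose in it representatives of $n_j$ classes, including the least and the greatest class that it meets. Let $C_j$ be generated by these, by $\bar p$ and by $e_1,\dots,e_{j-1}$. It meets at least $n_j$ and fewer than $n_{j-1}$ classes. So some class met by $C_{j-1}$ lies strictly between two consecutive classes met by $C_j$. Let $e_j$ consist of representatives in $C_j$ of these two classes. This completes the construction.

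There are $i<j$ such that $e_i\bar p$ and $e_j\bar p$ are $\eps$-equivalent in $C_{m+1}$. As $\eps$ is existential, they are $\eps$-equivalent in $C_i$. Now $e_i$ is a gap of $C_i$, but $e_j$ is not, because $C_{j-1}\leq C_i$. This contradicts \eqref{eq:gap}.
\end{proof}

Lemmas \ref{lem:down} and \ref{lem:noorder} give the implication \eqref{m1}$\Rightarrow$\eqref{m4}. If $\V$ interprets finite graphs, then it interprets finite linear orders, and so some member interprets an infinite one. This gives \eqref{m4}$\Rightarrow$\eqref{m3}. The implication \eqref{m3}$\Rightarrow$\eqref{m2} is trivial, and \eqref{m2}$\Rightarrow$\eqref{m1} is Lemma \ref{lem:graphs}. Theorem \ref{th:main} is proved.

For Corollary \ref{cor:count}, note that the theory of an extension over $B$ is determined by its traces for countably many formulas. Bounded traces therefore allow at most $2^{\aleph_0}$ such theories. If traces are unbounded, Lemma \ref{lem:config} provides arbitrarily many.

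Local finiteness cannot be omitted from Theorem \ref{th:main}. Consider discrete linear orders without endpoints, with the operations of minimum, successor, predecessor and the discriminator. They form a universal class whose theory is decidable and eliminates quantifiers. By Theorem \ref{th:general} they generate an $\omega$-structured variety, in which \eqref{m4} plainly fails.

\section{Proof of Theorem \ref{th:dec}}\label{s:proof3}

A decidable variety has a decidable equational theory, and it has bounded traces by Lemma \ref{lem:graphs}. For the converse, assume throughout the following four lemmas that $\V$ is locally finite, has bounded traces and satisfies the hypothesis of Theorem \ref{th:dec} on the independence property.

In $\V$ there are finitely many quantifier-free types of each length, each given by a single formula. Fix $r\geq1$. For $C\in\K$ and $e\in C^r$, let $\pi^C(e)$ be the set of quantifier-free types of the tuples $(e,c)$, $c\in C^r$. Call a sequence $e_1,\dots,e_n$ of $r$-tuples in a member of $\K$ {\em branching} if, for each $j$, the subalgebra $\langle e_1,\dots,e_j\rangle$ has extensions $C$ and $C'$ with
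$$\pi^C(e_i)=\pi^{C'}(e_i)\text{ for all }i<j,\qquad \pi^C(e_j)\neq\pi^{C'}(e_j).$$
This property depends only on the quantifier-free type of the sequence, and it passes to subsequences.

\begin{lemma}\label{lem:branch}
For each $r$, the lengths of branching sequences are bounded.
\end{lemma}

\begin{proof}
Suppose not. By Ramsey's theorem and compactness, some member of $\K$ contains an indiscernible sequence $(e_i)_{i\in\Q}$ whose finite increasing subsequences are all branching. Let $M$ be the subalgebra it generates. Order automorphisms of $\Q$ induce automorphisms of $M$, so the sequence is indiscernible in $M$ as well. By hypothesis, $M$ does not have the independence property.

{\em Case 1. $M$ is stable.} Then the sequence is an indiscernible set, so every permutation of $e_1,\dots,e_n$ is branching. Consider the vectors $(\pi^C(e_1),\dots,\pi^C(e_n))$, where $C$ extends $\langle e_1,\dots,e_n\rangle$. For each $j$, two of them differ in exactly the $j$th place. So there are at least $\sqrt n$ of them. But such a vector is determined by the traces of finitely many existential formulas, which depend only on $r$. For large $n$ this contradicts boundedness of traces.

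{\em Case 2. $M$ is unstable.} Replace $M$ by a saturated elementary extension, and take $P\subseteq M^k$ and a preorder $\leq$ from Theorem \ref{th:simon}. By compactness, there are a strictly increasing family $(a_t)_{t\in\Q}$ in $P$, a definable set $D\supseteq P$, and definable relations $R_0\subseteq R_1\subseteq R_2$ on $D$ such that:
\begin{itemize}
\item $yR_0z$ or $zR_0y$ for all $y,z\in D$;
\item $R_0\circ R_0\subseteq R_1$ and $R_1\circ R_1\subseteq R_2$;
\item on $P$, the relation $R_2$ implies $\leq$.
\end{itemize}
Let $C$ be the finite subalgebra generated by $a_1,\dots,a_n$ and the parameters of $R_0$, and put $E=D\cap C^k$. Call $Z\subseteq E$ {\em closed} if it contains every $R_0$-successor in $E$ of each of its elements. By the first condition, the closed sets form a chain under inclusion.

For each $y\in E$ there is at most one $t$ with $yR_1a_tR_1y$. So for $1\leq i<n$ we can choose $t\in(i,i+1)$ for which there is no such $y$. The set $Z=\{y\in E:a_tR_0y\}$ is closed. Indeed, if $y\in Z$ and $yR_0z$ with $z\in E\setminus Z$, then $zR_0a_t$, whence $yR_1a_tR_1y$. Also $a_j\in Z$ if and only if $j>i$. Hence there are at least $n-1$ nonempty closed sets.

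Every nonempty closed set $Z$ consists of the points of $E$ reachable in at most two steps, within $E$, from some $y\in Z$. This is Landau's argument for tournaments \cite{La}. Take $y\in Z$ with the most successors in $E$. If $z\in Z$ were not so reachable, then its successors would include all those of $y$ and also $z$ itself, contrary to the choice of $y$.

Thus the chain of nonempty closed sets is interpreted in $(E,R_0)$ by fixed formulas. Moreover, $R_0\cap C^{2k}$ is defined in $C$ by a fixed formula with parameters. To see this, take an existential finite equivalence that implies agreement on the formula defining $R_0$. Tuples equivalent in $C$ are equivalent in $M$, so the trace of that formula on $C$ is a union of classes. Finally, $E=\{y\in C^k:yR_0y\}$. So fixed formulas interpret arbitrarily long linear orders in members of $\K$, contradicting Lemma \ref{lem:noorder}.
\end{proof}

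\begin{lemma}\label{lem:elem}
If $B\leq C$ are in $\K$ and every finite subalgebra of $C$ embeds in $B$, then $B$ is an elementary subalgebra of $C$.
\end{lemma}

\begin{proof}
Fix $r$. Among the longest branching sequences in $C$, choose $e_1,\dots,e_n$ with $\sum_i|\pi^C(e_i)|$ maximal. Take a finite subalgebra containing the $e_i$ and witnesses for all members of the sets $\pi^C(e_i)$, and embed it in $B$. The images $e'_i$ again form a longest branching sequence in $C$, and
$$\pi^C(e_i)\subseteq\pi^B(e_i')\subseteq\pi^C(e_i').$$
By maximality these inclusions are equalities. It follows that $\pi^B(e)=\pi^C(e)$ for all $e\in B^r$, since otherwise $e_1',\dots,e_n',e$ would be branching. As $r$ is arbitrary, $B$ is existentially closed in $C$.

The members of $\K$ with the same finite subalgebras as $C$, up to isomorphism, form an elementary class. The argument applies to every inclusion in this class. By Robinson's test \cite[Section 8.3]{H}, all such inclusions are elementary.
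\end{proof}

\begin{lemma}\label{lem:bounded}
A sentence that holds in some member of $\V$ holds in a countable Boolean product of members of $\K$ of bounded finite size.
\end{lemma}

\begin{proof}
Let the sentence have rank $q$ and hold in a countable Boolean product $A$ over $X$. Consider the following first-order property of pairs $B\leq C$ in $\K$:
\begin{quote}
$(*)$ for all $n<q$, $\bar b\in B^n$ and $c\in C$, there is $b\in B$ such that $C\models\eps_{q-n-1,n+1}(\bar bc,\bar bb)$.
\end{quote}
It holds for elementary pairs, because the equivalences have finitely many classes. By Lemma \ref{lem:elem} and compactness, there are finite algebras $F_1,\dots,F_l$ such that $(*)$ holds whenever each $F_i$ that embeds in $C$ also embeds in $B$.

For each $i$, list the tuples from $A$ of length $|F_i|$. If $F_i$ embeds in $A_x$, select at $x$ the first tuple whose values at $x$ enumerate a copy of $F_i$. This selection is constant near $x$. Fix $s_0\in A$, and let $A'_x$ be generated by $s_0(x)$ and the copies selected at $x$. These algebras have bounded size, and all pairs $A'_x\leq A_x$ satisfy $(*)$.

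Let $A'=\{s\in A:s(x)\in A'_x\text{ for all }x\}$. An element of $A'_x$ is the value at $x$ of a term applied to $s_0$ and the selected tuples. Patching with $s_0$ shows that it is the value at $x$ of a member of $A'$. Hence $A'$ is a Boolean product of the $A'_x$.

We claim that $(A,\bar s)\equiv_{q-n}(A',\bar t)$ whenever $\bar s\in A^n$ and $\bar t\in (A')^n$ are $\eps_{q-n,n}$-equivalent in every $A_x$. This follows by downward induction on $n$, exactly as in Lemma \ref{lem:transfer}. The only new point is that an element of $A$ must be matched by an element of $A'$. By $(*)$, the local answers $t_x$ in that proof can be chosen in $A'$, and then their patch lies in $A'$. For $n=0$ we get $A\equiv_qA'$.
\end{proof}

The last lemma is a uniform version of a result of \cite{BW}.

\begin{lemma}\label{lem:rabin}
Given a sentence, an integer $N$ and a list of the members of $\K$ with at most $N$ elements, one can decide whether the sentence holds in a countable Boolean product of these algebras.
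\end{lemma}

\begin{proof}
Let $A=\{s_1,s_2,\dots\}$ be such a product over a second countable space $X$. Name the elements of $A_x$ by $1,2,\dots$ in the order of their first occurrence in $s_1(x),s_2(x),\dots$. Each $s_i$ becomes a continuous map $X\to\{1,\dots,N\}$. By patching, $A$ consists of all continuous maps $s$ with $s(x)\in A_x$ for every $x$. It is described by the finitely many open sets
$$\{x:j\in A_x\},\qquad\{x:f(j_1,\dots,j_n)=j\text{ in }A_x\},$$
where $f$ is a basic operation. Conversely, suppose that a system of open sets describes at each point a listed algebra, up to isomorphism, on a set containing $1$. Then it defines a countable Boolean product in the same way.

In terms of the countable Boolean algebra of clopen sets, open sets are ideals, points are prime ideals, and continuous maps to $\{1,\dots,N\}$ are $N$-tuples of elements. So the question translates effectively into the theory of Theorem \ref{th:rabin}.
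\end{proof}

Suppose now that the equational theory of $\V$ is decidable. Then the sentences true throughout $\V$ are recursively enumerable. Since $\V$ is locally finite, we can compute its finitely generated free algebras, and hence list the members of $\K$ of any given finite size. By Lemmas \ref{lem:bounded} and \ref{lem:rabin}, the sentences that fail in some member of $\V$ are recursively enumerable too. Therefore $\V$ is decidable.

If $\V$ is finitely based, then its identities are recursively enumerable. So are the non-identities, since each fails in a finite member. This completes the proof of Theorem \ref{th:dec}.

We turn to Corollary \ref{cor:skew}. As observed in \cite{BL}, primitive skew Boolean $\cap$-algebras have a discriminator term, for example
$$d(x,y,z)=\bigl(x\setminus(x\cap y)\bigr)\vee\bigl(z\setminus((x\vee y)\setminus(x\cap y))\bigr).$$
So the algebras $A^0$, $A\in\U$, generate a locally finite discriminator variety, and up to isomorphism they are its simple members. A formula about $A$ can be relativized to the non-zero elements of $A^0$. Conversely, a formula about $A^0$ translates into a formula about $A$ once we specify which free variables are $0$. Hence the two classes agree on boundedness of traces and on the independence property. If $\U$ is finitely axiomatizable, the equational theory is decidable by the argument of the previous paragraph. Now apply Theorems \ref{th:main} and \ref{th:dec}.

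For example, take the stalks in the duality of \cite{K} to be abelian groups of exponent dividing $4$. Every subgroup of an elementary abelian $2$-group is a trace of the formula $\exists v\,(v+v=u)$, so the algebras of sections interpret all graphs. For exponent $2$ the traces are bounded and the theory is decidable, in agreement with \cite{VW}.

Theorem \ref{th:dec} covers the unary classes of \cite{BMV,W1}. There an algebra generated by an indiscernible sequence indexed by $\Q$ is interpretable in $(\Q,<)$, so it does not have the independence property. That hypothesis was used only in Case 2 of Lemma \ref{lem:branch}. It remains to find out whether every locally finite discriminator variety with bounded traces and a decidable equational theory is decidable. By Theorem \ref{th:main}, a counterexample could not be proved undecidable by interpreting the class of finite graphs.

\begin{thebibliography}{99}

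\bibitem{BL} R.~J. Bignall and J.~E. Leech, Skew Boolean algebras and discriminator varieties, {\em Algebra Universalis} {\bf 33} (1995), 387--398.

\bibitem{Bo} J.~A. Bondy, Induced subsets, {\em J. Combin. Theory Ser. B} {\bf 12} (1972), 201--202.

\bibitem{BM} S. Burris and R. McKenzie, Decidability and Boolean representations, {\em Mem. Amer. Math. Soc.} {\bf 32} (1981), no.~246.

\bibitem{BMV} S. Burris, R. McKenzie and M. Valeriote, Decidable discriminator varieties from unary varieties, {\em J. Symbolic Logic} {\bf 56} (1991), 1355--1368.

\bibitem{BS} S. Burris and H.~P. Sankappanavar, {\em A Course in Universal Algebra}, Springer, 1981.

\bibitem{BW} S. Burris and H. Werner, Sheaf constructions and their elementary properties, {\em Trans. Amer. Math. Soc.} {\bf 248} (1979), 269--309.

\bibitem{FV} S. Feferman and R.~L. Vaught, The first order properties of products of algebraic systems, {\em Fund. Math.} {\bf 47} (1959), 57--103.

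\bibitem{H} W. Hodges, {\em Model Theory}, Cambridge University Press, 1993.

\bibitem{K} G. Kudryavtseva, A refinement of Stone duality to skew Boolean algebras, {\em Algebra Universalis} {\bf 67} (2012), 397--416.

\bibitem{La} H.~G. Landau, On dominance relations and the structure of animal societies III, {\em Bull. Math. Biophys.} {\bf 15} (1953), 143--148.

\bibitem{MV} R. McKenzie and M. Valeriote, {\em The Structure of Decidable Locally Finite Varieties}, Birkh\"auser, 1989.

\bibitem{R} M.~O. Rabin, Decidability of second-order theories and automata on infinite trees, {\em Trans. Amer. Math. Soc.} {\bf 141} (1969), 1--35.

\bibitem{S} P. Simon, Linear orders in NIP structures, {\em Adv. Math.} {\bf 393} (2021); arXiv:1807.07949.

\bibitem{VW} M.~A. Valeriote and R. Willard, Discriminating varieties, {\em Algebra Universalis} {\bf 32} (1994), 177--188.

\bibitem{W1} R. Willard, Decidable discriminator varieties from unary classes, {\em Trans. Amer. Math. Soc.} {\bf 336} (1993), 311--333.

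\bibitem{W2} R. Willard, Decidable discriminator varieties with lattice stalks, {\em Algebra Universalis} {\bf 31} (1994), 177--195.

\end{thebibliography}

\end{document}
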